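\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=30truemm]{geometry}

\title[Degeneracy loci on projective spaces]{Degeneracy loci of generically symplectic Poisson structures on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
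\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\begin{abstract}
We prove Bondal's conjecture, in every even dimension and for every degeneracy locus, for the generically symplectic Poisson structures on projective space whose central torus of symmetries has no resonant weight space. No condition is imposed on the singularities or multiplicities of the degeneracy divisor. The result follows from a theorem which produces a global symmetry out of the formal geometry along a minimal stratum. We also prove a Lefschetz property for formal sections along the graph of a finite morphism to projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
All varieties are defined over the complex numbers.\\

{\noindent \textbf{Bondal's conjecture.}}
Given a Poisson structure $\pi$ on a manifold $X$, let $D_{2k}$ be the locus where $\pi$ has rank at most $2k$. A. Bondal \cite{bondal} conjectured that, if $X$ is Fano and $0\le 2k<\dim X$, then $D_{2k}$ has a component of dimension at least $2k+1$ (see also \cite{beauville}). This is far more than the expected dimension of a degeneracy locus of a skew form.

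A. Polishchuk \cite{polishchuk} settled the case of threefolds. M. Gualtieri and B. Pym \cite{gp} settled fourfolds. They also proved the bound for $2k=n-2$ and $2k=n-4$ when $\pi$ is generically symplectic and $n=\dim X$. Recently S. Druel, J. V. Pereira, B. Pym and F. Touzet \cite{dppt} proved the conjecture in dimension five; see also \cite{aza}.

We treat all values of $k$, in arbitrary dimension, for generically symplectic structures on $X=\PP(V)=\PP^n$. Write the Pfaffian of $\pi$ as
$$\Phi=\prod_j F_j^{m_j},$$
where the $F_j$ are distinct irreducible forms. The structure $\pi$ lifts to a quadratic Poisson bracket on $V$ for which $\Phi$ is a Casimir function. Let $A\subset\GL(V)$ be the identity component of the group preserving this bracket and $\Phi$. Let $C$ be the identity component of the group of \emph{central} elements of $A$ which fix every $F_j$, and let $T_\pi$ be the maximal torus of $C$.

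\begin{defn}\label{defn-resonant}
A weight space $V_w\subset V$ of a subtorus of $T_\pi$ is \emph{resonant} if $w\neq0$ and $V_w$ is not a Poisson subvariety of $V$.
\end{defn}

Our main result is the following.

\begin{thm}[=Theorem \ref{thm-bondal}]\label{thmmain-bondal}
Let $\pi$ be a generically symplectic Poisson structure on $\PP^n$ and let $0\le 2k<n$. Suppose there is no resonant weight space of dimension at least $2k+4$. Then $D_{2k}$ has a component of dimension at least $2k+1$.
\end{thm}

A resonance forces three weights to lie in arithmetic progression (Lemma \ref{lem-progression}). Hence:

\begin{cor}\label{cormain}
Bondal's conjecture holds, for all $k$, for a generically symplectic Poisson structure on $\PP^n$ in each of the following cases.
\begin{enumerate}
\item $T_\pi$ is trivial. This includes every structure for which the centre of $A$ contains no $\mathbb G_m$.
\item No subtorus of $T_\pi$ has weights $a,b,w$ on $V$ with $a\neq b$ and $a+b=2w\neq0$.
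\end{enumerate}
\end{cor}

This falls short of the full conjecture. We do not treat resonant structures, structures without an open symplectic leaf, or other Fano manifolds. Remark \ref{rem-resonant} locates the one step where resonance matters.\\

{\noindent \textbf{Symmetries of minimal strata.}}
Suppose $\dim D_{2k}\le 2k$. We restrict to a smallest stratum $Z$ of dimension greater than $2k$ (Definition \ref{defn-minimal}). If the modular vector field is tangent to the leaves of $Z$, then Bott's vanishing theorem \cite{bb} gives a contradiction. This use of Bott's theorem goes back to \cite{bondal}\cite{polishchuk}, and restricting to subvarieties preserved by the modular field is an idea of \cite{gp}.

The difficulty is the transverse case, since the leaves of $Z$ need not be algebraic and can have any codimension in $Z$. Our main technical result shows that this case forces a global symmetry.

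\begin{thm}[cf. Theorem \ref{thm-symmetry}]\label{thmmain-symmetry}
Suppose $\dim D_{2k}\le 2k<n$ and let $Z$ be a minimal stratum. Then some element of $\Lie C$ acts on the affine cone over $Z$ as a non-zero scalar.
\end{thm}

{\noindent \textbf{Sketch of proof.}}
By minimality, the formal type of $\pi$ is constant along a big open subset of $Z$. So the formal geometry of Gelfand and Kazhdan \cite{gk} applies. In the transverse case there is a Hamiltonian vector field whose semisimple part $s$ has non-zero trace. A Lefschetz property (Lemma \ref{lem-lef}) shows that $s$ equals a global vector field $v$ plus a formal Hamiltonian field.

Next, a constant term of the symplectic form is a cocycle on the Lie algebra of formal Poisson vector fields. It yields a closed $1$-form which is annihilated by the hyperplane class. The hard Lefschetz theorem on surfaces in $Z$ then shows that $v$ vanishes on $Z$. Finally we place $Z$ in a weight space, move it by Borel's fixed point theorem, and compute a trace in two ways.\\

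{\noindent \textbf{Contents of the paper.}}
In Section \ref{sec2} we fix notation, introduce minimal strata and apply Bott's theorem. In Sections \ref{subsec-frames}--\ref{subsec-residue} we study formal frames. In Section \ref{subsec-symmetry} we prove Theorem \ref{thmmain-symmetry}, and in Section \ref{subsec-bondal} we prove Theorem \ref{thmmain-bondal}. Appendix \ref{app-lef} contains the Lefschetz property. Appendix \ref{app-closed} recalls the structure of closed formal meromorphic $1$-forms.

\section{Preliminaries}\label{sec2}
From now on $X=\PP(V)$ is the space of lines in $V$, its dimension $n$ is even, and $\pi$ is generically symplectic.

\subsection{Notations and definitions}

\noindent \textbf{The symplectic form.}
We write $H_\varphi=\{\varphi,\cdot\}$. The Pfaffian $\pi^{n/2}$ is a form $\Phi=\prod F_j^{m_j}$ of degree $n+1$. Let $D=\sum m_jD_j$ be its divisor and put $d_j=\deg F_j$. For a linear form $\ell$ we use the local equations
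$$f=\Phi/\ell^{n+1},\qquad f_j=F_j/\ell^{d_j}.$$
The inverse of $\pi$ is a closed form $\omega\in H^0(X,\Omega^2_X(D))$, normalised by $i_{H_\varphi}\omega=d\varphi$. A vector field $u$ is Poisson if and only if $i_u\omega$ is closed. A germ of Poisson vector field is Hamiltonian if and only if $i_u\omega$ is regular.

By the algebraic de Rham theorem on the affine variety $X\setminus D$, every closed $\beta\in H^0(X,\Omega^1_X(D))$ can be written as
\begin{equation}\label{eq-global}
\beta=\sum b_j\,d\log F_j+d\rho,\qquad b_j\in\C,\quad \sum b_jd_j=0,\quad \rho\in H^0(X,\OO_X(D)).
\end{equation}

\noindent \textbf{The quadratic lift.}
There is a unique quadratic Poisson bracket on $V$ which lifts $\pi$ and has $\Phi$ as a Casimir function \cite{bondal}\cite{polishchuk}. It is given by $H_{\log\ell}=-\frac1{n+1}H_{\log f}$ on functions of degree zero. This is regular, because $H_\varphi(f)/f$ is the divergence of $H_\varphi$.

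A vector field of degree zero on $V$ and its image on $X$ are denoted by the same letter. Put
$$\nu=H_{\log\ell},\qquad v_j=H_{\log F_j}.$$
Up to a non-zero constant, $\nu$ is the modular vector field of $X$ on the chart $\ell\neq0$. Changing $\ell$ changes $\nu$ by a Hamiltonian field. Since $\Phi$ is a Casimir function, $F_j$ divides all its brackets. So the $v_j$ are linear Poisson vector fields, and
\begin{equation}\label{eq-logs}
H_{\log f_j}=v_j-d_j\nu,\qquad \sum m_jv_j=0.
\end{equation}

Every Poisson vector field on $X$ has a unique linear lift which annihilates $\Phi$. This identifies such fields with $\Lie A$. An element of $\Lie A$ multiplies each $F_j$ by a constant, so it commutes with each $v_j$. In particular the $v_j$ commute with each other.

\noindent \textbf{Poisson subspaces.}
Let $V'\subset V$ be a Poisson subspace of dimension $m+1$, and put $\Lambda=\PP(V')$. The \emph{modular field} $\mu$ of $V'$ is defined by $\mu(\varphi)=\dv H_\varphi$, where the divergence is taken for a constant volume form on $V'$. It is a linear Poisson vector field. It commutes with every linear Poisson vector field on $V'$, since these have constant divergence.

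If a vector field $u$ is tangent to $\Lambda$ and vanishes at $p\in\Lambda$, we write $\tr_\Lambda u$ for its divergence along $\Lambda$ at $p$. The volume form of $V'$ is $\ell^{m+1}d\log\ell$ times a volume form on the chart $\ell\ne0$ of $\Lambda$. Hence, for a function $\varphi$ on $X$ with $H_\varphi(p)=0$,
\begin{equation}\label{eq-trace}
\tr_\Lambda H_\varphi=\mu(\varphi)(p)+(m+1)\,\nu(\varphi)(p).
\end{equation}

\begin{lem}\label{lem-progression}
If $V_w$ is resonant for a torus $T$, then $T$ has weights $a\neq b$ with $a+b=2w$.
\end{lem}
\begin{proof}
The ideal of $V_w$ is generated by the coordinates on the other weight spaces. Let $x$ be a coordinate on $V_a$ with $a\ne w$, and let $x'$ be a coordinate on $V_b$. The quadric $\{x,x'\}$ is a $T$-eigenvector. It can be non-zero on $V_w$ only if $a+b=2w$.
\end{proof}

\subsection{Minimal strata}
Call a subset of $X$ \emph{invariant} if it is preserved by the local flows of all Hamiltonian fields and of all $H_{\log f_j}$. These flows preserve $\pi$. By \eqref{eq-logs}, a closed subvariety is invariant if and only if its affine cone is a Poisson subvariety of $V$ preserved by every $v_j$. The Zariski closure of an invariant constructible set is invariant, and so are its irreducible components.

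\emph{For the rest of Sections \ref{sec2} and \ref{sec3} we fix $k$ with $0\le2k<n$, and we assume $\dim D_{2k}\le 2k$.} The empty set is allowed.

\begin{defn}\label{defn-minimal}
A \emph{minimal stratum} is an irreducible closed invariant subvariety $Z\subset X$ whose dimension $d$ is least subject to $d>2k$. We put $Z^\circ=Z\setminus D_{2k}$.
\end{defn}

Minimal strata exist, since $X$ itself is invariant.

\begin{lem}\label{lem-minimal}
Let $Z$ be a minimal stratum.
\begin{enumerate}
\item Every non-empty invariant constructible subset of $Z^\circ$ equals $Z^\circ$.
\item $Z^\circ$ is smooth, and $\pi$ has constant rank $2r\ge2k+2$ on it.
\item Every $D_j$ contains $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
An invariant subvariety which meets $Z^\circ$ contains a germ of a leaf of dimension at least $2k+2$. By minimality, every non-empty invariant constructible subset of $Z^\circ$ is therefore dense. A constructible set and its complement cannot both be dense. This proves (1), and (2) follows.

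The set $D_j\cap Z$ is invariant of dimension at least $d-1>2k$. This gives (3).
\end{proof}

We denote by $\FF\subset T_{Z^\circ}$ the image of $\pi$, and we put $q=d-2r$.

\subsection{Bott vanishing}

\begin{lem}\label{lem-bott}
Let $Z$ be a minimal stratum contained in an invariant linear subspace $\Lambda=\PP(V')$. Let $y$ be a linear Poisson vector field on $V'$ which commutes with every $v_j$. Then $\nu(p)-y(p)\notin\FF_p$ for every $p\in Z^\circ$.

In particular $q\ge1$ and $d\ge2k+3$.
\end{lem}
\begin{proof}
The class of $\nu-y$ in $T_\Lambda|_{Z^\circ}/\FF$ does not depend on $\ell$. The bracket of $\nu-y$ with a Hamiltonian field, with $\nu$, or with $v_j$ is Hamiltonian. So the zero locus of this class is invariant. If it is non-empty, it is all of $Z^\circ$.

Suppose this happens. Consider the exact sequence
$$0\to N^*\to\Omega^1_{Z^\circ}\xrightarrow{\ \pi\ }\FF\to0,$$
where $N^*$ has rank $q$. The hyperplane class $h\in H^1(Z^\circ,\Omega^1)$ is represented by the cocycle $d\log(\ell/\ell')$. Its image in $H^1(Z^\circ,\FF)$ is the coboundary of the cochain $H_{\log\ell}-y$. Thus $h$ comes from $H^1(Z^\circ,N^*)$, and $h^{q+1}=0$ in $H^{q+1}(Z^\circ,\Omega^{q+1})$.

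On the other hand, $\dim(Z\setminus Z^\circ)\le2k<2r-1$. So a general linear section of $Z$ of dimension $q+1$ is a smooth projective subvariety of $Z^\circ$. The class $h^{q+1}$ is non-zero on it, which is a contradiction.

For the last assertion take $\Lambda=X$ and $y=0$, and recall that $\nu$ is tangent to $Z$.
\end{proof}

\begin{rem}\label{rem-surfaces}
By Lemma \ref{lem-bott}, $Z\setminus Z^\circ$ has codimension at least three in $Z$. Cut $Z$ by general hypersurfaces of large degree. By Bertini's theorem, every subscheme of length two in $Z^\circ$ lies on a smooth connected projective surface contained in $Z^\circ$.
\end{rem}

\section{Formal frames and global symmetries}\label{sec3}
Until the end of Section \ref{subsec-symmetry} we fix a minimal stratum $Z$, an invariant linear subspace $\Lambda\supset Z$ and a point $p\in Z^\circ$. The choice $\Lambda=X$ is allowed.

\subsection{Frames}\label{subsec-frames}
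Let $(R,\fm)$ be the complete local ring of $X$ at $p$, and write $0$ for its closed point. Let $\fg$ be the Lie algebra of formal Poisson vector fields on $R$. The Hamiltonian fields form an ideal $\fh\subset\fg$. It is closed in the $\fm$-adic topology, being defined by the regularity of $i_u\omega$.

A \emph{frame} at $x\in Z^\circ$ is an isomorphism $\psi$ from the formal germ of $X$ at $p$ to the formal germ at $x$ which preserves $\pi$ and $\Lambda$. Let $G$ be the group of frames at $p$. Its Lie algebra consists of the fields in $\fg$ which vanish at $0$ and are tangent to $\Lambda$.

\begin{lem}\label{lem-frames}
The frames form a principal $G$-bundle $P\to Z^\circ$. More precisely, $G=\varprojlim G_i$ and $P=\varprojlim P_i$, where $G_i$ is a linear algebraic group of $i$-jets, $P_i$ is an algebraic principal $G_i$-bundle, and all transition maps are surjective.
\end{lem}
\begin{proof}
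Let $P'_i$ be the reduced variety of $i$-jets of isomorphisms from $p$ to points of $Z^\circ$ which preserve the $(i-1)$-jet of $\pi$ and the $i$-jet of $\Lambda$. Its non-empty fibres over $Z^\circ$ are torsors under an algebraic group $G'_i$.

The flows which define invariance lift to $P_i'$. So the image of $P'_i\to Z^\circ$ is invariant, and it equals $Z^\circ$ by Lemma \ref{lem-minimal}(1). The same argument applies to the locus over which this morphism is smooth, which is non-empty by generic smoothness. Hence $P_i'$ is a principal $G'_i$-bundle.

For fixed $i$, the images of $G'_{i'}$ and $P'_{i'}$ in $G'_i$ and $P'_i$ stabilise as $i'$ grows. We take $G_i$ and $P_i$ to be these stable images.
\end{proof}

The kernels of $G_{i+1}\to G_i$ are unipotent for $i\geq 1$. By Mostow's theorem \cite{mostow}, applied at each level, the identity component of $G$ is $G^0=K\ltimes U$. Here $K$ is connected reductive and $U$ is pro-unipotent. We write $\fk=\Lie K$.

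Let $Z^\sharp$ be the component of $P/G^0$ which contains the class of the identity frame. It is a finite \'etale cover of $Z^\circ$. Over it, $Q=P/U$ is a holomorphic principal $K$-bundle. By a \emph{test surface} we mean a connected component of the inverse image in $Z^\sharp$ of a smooth connected projective surface in $Z^\circ$.

Since $U$ is a tower of affine spaces, there is a $K$-equivariant $C^\infty$ section $Q\to P$. We fix one which passes through the identity frame. Thus each $y\in Q$ gives a frame $\psi_y$. For a meromorphic tensor $t$ on $X$ we put $t^\flat=\psi_y^*t$, regarded as a function of $y$.

Differentiating $\psi_y$ with respect to $y$ gives the Gelfand--Kazhdan form $\Theta$ (cf. \cite{gk}). It is a $K$-equivariant $C^\infty$ one-form on $Q$ with values in formal vector fields, and it satisfies
\begin{equation}\label{eq-gk}
d(t^\flat)=L_\Theta\, t^\flat,\qquad d\Theta(\tau,\tau')=[\Theta(\tau),\Theta(\tau')].
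\end{equation}
Since $\pi^\flat$ is constant, $\Theta$ takes values in $\fg$. It sends the vertical vector defined by $\xi\in\fk$ to $\xi$. The vector $\Theta(\tau)(0)$ corresponds under $\psi_y$ to the image of $\tau$ in the tangent space of $Z$.

\subsection{From formal to global vector fields}

\begin{lem}\label{lem-globalise}
Suppose the class of $u\in\fg$ modulo $\fh$ is fixed by $G^0$, and let $W$ be a test surface. Then there are $v\in\Lie A$ and $c\in\C$ such that
$$u-v^\flat-c\,H_{\log f}\in\fh\qquad\text{at every point of }Q|_W.$$
Moreover, an element of $\Lie A$ which is formally Hamiltonian at one point of $Z$ is zero.
\end{lem}
\begin{proof}
Put $\EE=\Omega^1_X(D)/\Omega^1_X$. The polar part of $i_u\omega$ is a $G^0$-invariant element of $\EE\otimes R$. Transporting it by the holomorphic bundles $P_i$, we obtain a formal section of $\EE$ along the graph of $W\to X$. By Lemma \ref{lem-lef}, it comes from $H^0(X,\EE)$.

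The polar parts of the local forms $d\log f$ define a section of $\EE$. Its image in $H^1(X,\Omega^1_X)\simeq\C$ is non-zero. So there are $c\in\C$ and $\beta\in H^0(X,\Omega^1_X(D))$ such that
$$i_u\omega-\beta^\flat-c\,d\log f$$
is regular at every point of $Q|_W$.

It follows that $d\beta$ and the vector field $v$ defined by $i_v\omega=\beta$ are regular at a point of $Z$. Their poles lie on $D$, and every $D_j$ passes through that point by Lemma \ref{lem-minimal}(3). Hence both are regular on $X$. Thus $d\beta=0$, and $v$ is Poisson. This proves the first assertion.

If $v\in\Lie A$ is formally Hamiltonian at a point of $Z$, the same reasoning gives $i_v\omega\in H^0(X,\Omega_X^1)=0$.
\end{proof}

\begin{lem}\label{lem-branch}
Each $f_j$ is irreducible in $R$.
\end{lem}
\begin{proof}
In $R$ the $f_j$ are reduced and pairwise coprime. Let $g$ be a prime factor of one of them. Hamiltonian fields preserve the ideal $(f)$, hence the ideal $(g)$. So $H_{\log g}\in\fg$. The group $G^0$ multiplies $g$ by units, so it fixes $H_{\log g}$ modulo $\fh$.

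By Lemma \ref{lem-globalise} and \eqref{eq-global}, there are constants $c_j$ such that $d\log g-\sum c_j\,d\log f_j$ is exact over $\Frac R$. By the uniqueness in Lemma \ref{lem-closed}, all prime factors of a given $f_j$ have the same coefficient in $d\log g$. The lemma follows.
\end{proof}

Choose a generator $g_j$ of the ideal $(f_j)\subset R$ which is a $K$-eigenvector, with character $\chi_j$. We use the same symbol for the derivative of $\chi_j$. Define $K$-invariant linear forms on $\fg$ by
$$\lambda_j(u)=\bigl(u(g_j)/g_j\bigr)(0).$$
Then $\lambda_j=\chi_j$ on $\fk$, and $\lambda_j=0$ on $\Lie U$.

For each $y\in Q$, the element $g_j$ divides exactly one $f_i^\flat$. Divisibility is a closed condition and $Q$ is connected. Hence
$$f_j^\flat=e_j\,g_j$$
for a unit $e_j\in R$ depending on $y$. The value $e_j(0)$ is unchanged by $U$, so it is holomorphic in $y$. As $\ell$ varies, these values define a nowhere vanishing section $\varepsilon_j$ of the pull-back of $\OO(d_j)$ to $Q$. This section transforms by the character $\chi_j$. Therefore the line bundle on $Z^\sharp$ associated with $\chi_j$ is $\OO(d_j)$ or its dual, according to the sign convention.

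\subsection{A residue identity}\label{subsec-residue}
Let $N$ be larger than the order of $f$. The finite-dimensional $K$-module $f^{-1}R/(\fm+\fm^Nf^{-1}R)$ contains the constants as a non-zero submodule. Since $K$ is reductive, there is a continuous $K$-invariant linear form
$$\ev\colon f^{-1}R\to\C$$
which restricts on $R$ to evaluation at $0$. We define
$$\sigma(u,u')=\ev\bigl(\omega(u,u')\bigr),\qquad u,u'\in\fg.$$

This is a continuous $K$-invariant $2$-cocycle. Indeed, invariance of $\omega$ under $\fg$ gives
$$\sum_{\rm cyc}u\,\omega(u',u'')=2\sum_{\rm cyc}\omega([u,u'],u''),$$
while $d\omega=0$ gives the same equation without the factor $2$. So both sums vanish. For $g\in R$ we have
\begin{equation}\label{eq-ham}
\sigma(u,H_g)=-u(g)(0).
\end{equation}

\begin{lem}\label{lem-residue}
Let $s$ be a central element of $\fk$ with $\chi_j(s)=d_j$ for all $j$. Let $v\in\Lie A$, and let $W$ be a test surface. Then $Q|_W$ has a principal subbundle $Q_1$ on which $\sigma(\Theta,s)$ and $\sigma(\Theta,v^\flat)$ are both pull-backs of exact forms on $W$.
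\end{lem}
\begin{proof}
\textbf{Step 1.} We construct $Q_1$. The functions $\varepsilon_j^{d_1}/\varepsilon_1^{d_j}$ define a holomorphic map from $Q|_W$ to a torus. It is equivariant for the homomorphism $(\chi_j^{d_1}\chi_1^{-d_j})_j$, whose kernel we call $K_1$. The induced map from $W$ to the quotient torus is constant, because $W$ is compact and connected. So a non-empty level set $Q_1$ is a principal $K_1$-bundle over $W$.

On $\fk_1=\Lie K_1$ we have $\chi_j=d_j\chi$ for a single character $\chi$. Moreover $s\in\fk_1$ and $\chi(s)=1$.

\textbf{Step 2.} Let $u\in\fg$. By Lemmas \ref{lem-closed} and \ref{lem-branch},
$$i_u\omega=\sum a_j(u)\,d\log g_j+d\varphi_u,\qquad a_j(u)\in\C,\quad\varphi_u\in f^{-1}R.$$
Since $\ev$ is $K$-invariant, $\sigma(u,\xi)=\sum a_j(u)\chi_j(\xi)$ for $\xi\in\fk$. Put
$$a(u)=\sigma(u,s)=\sum d_ja_j(u).$$
Then
\begin{equation}\label{eq-vertical}
\sigma(u,\xi)=a(u)\chi(\xi)\qquad(u\in\fg,\ \xi\in\fk_1).
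\end{equation}

The form $a$ is continuous and $K$-invariant. It vanishes on commutators, because $i_{[u,u']}\omega$ is the differential of $\pm\omega(u,u')$. It also vanishes on $\fk_1$: by \eqref{eq-vertical},
$$a(\xi)=-\sigma(s,\xi)=-a(s)\chi(\xi)=0.$$
By \eqref{eq-gk}, the form $\theta=a(\Theta)$ on $Q_1$ therefore descends to a closed form on $W$.

\textbf{Step 3.} Put $\eta=\lambda_1(\Theta)/d_1$. This form is $K_1$-invariant, and it takes the value $\chi(\xi)$ on the vertical vector $\xi$. So $d_1\eta$ is a connection form for the line bundle associated with $\chi_1$. Hence $d\eta$ descends to $W$, where it represents a non-zero multiple of the hyperplane class $h$.

The $2$-form $\Sigma(\tau,\tau')=\sigma(\Theta(\tau),\Theta(\tau'))$ is closed, by \eqref{eq-gk} and the cocycle identity. By \eqref{eq-vertical}, the $K_1$-invariant form $\Sigma-\theta\wedge\eta$ is annihilated by contraction with vertical vectors. So it descends to $W$. Its differential is $\theta\wedge d\eta$. We obtain
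$$[\theta]\cup h=0\quad\text{in }H^3(W,\C).$$
The morphism $W\to X$ is finite, so $h$ is ample on $W$. By the hard Lefschetz theorem, $\theta$ is exact.

\textbf{Step 4.} Write $i_v\omega=\sum b_j\,d\log F_j+d\rho$ as in \eqref{eq-global}. By \eqref{eq-gk},
$$\Theta(f_j^\flat)/f_j^\flat=de_j/e_j,\qquad\Theta(\rho^\flat)=d(\rho^\flat),$$
where $d$ is the differential on $Q$. Applying $\ev$, we get
$$\sigma(v^\flat,\Theta)=\sum b_j\,d\log e_j(0)+d\ev(\rho^\flat).$$
On $Q_1$ we have $d\log e_j(0)=\frac{d_j}{d_1}\,d\log e_1(0)$. So the sum vanishes there, because $\sum b_jd_j=0$. The function $\ev(\rho^\flat)$ is $K$-invariant, so it descends to $W$.
\end{proof}

\subsection{The global symmetry}\label{subsec-symmetry}

\begin{thm}\label{thm-symmetry}
Let $z\in\fm$ satisfy
$$H_z(p)=0,\qquad \nu(z)(p)=1,\qquad v_j(z)(p)=0\ \text{ for all }j.$$
Then there are $v\in\Lie C$ and $g\in\fm$ such that:
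\begin{enumerate}
\item $v$ is tangent to $\Lambda$, and it acts on the affine cone over $Z$ as the scalar $-1$;
\item $dg$ vanishes on $T_pZ$;
\item $\tr_\Lambda v=\tr_\Lambda H_z-\tr_\Lambda H_g$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1. The semisimple part.}
We have $H_z\in\Lie G$. By \eqref{eq-logs},
$$\lambda_j(H_z)=-H_{\log f_j}(z)(p)=d_j.$$
The linear forms $\lambda_j$ and $\tr_\Lambda$ on $\Lie G$ are $K$-invariant. Replacing $z$ by its $K$-invariant part changes none of their values on $H_z$, and only these values are used below. After this replacement,
$$H_z=s+s',$$
where $s$ is central in $\fk$ and $s'\in\Lie U$ is $K$-invariant. In particular
$$[s,s']=0,\qquad\chi_j(s)=d_j,\qquad\tr_\Lambda s=\tr_\Lambda H_z.$$

Let $\fg^i\subset\fg$ consist of the fields vanishing to order at least $i$. The group $G$ acts algebraically on the finite-dimensional space $\fg/(\fh+\fg^i)$. There $H_z$ acts as zero, $s$ is semisimple and $s'$ is nilpotent. By uniqueness of the Jordan decomposition, $s$ acts as zero. Since $\fh$ is closed, we deduce
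\begin{equation}\label{eq-central}
[s,\fg]\subset\fh.
\end{equation}
In particular $G^0$ fixes $s$ modulo $\fh$.

\textbf{Step 2. Globalisation.}
Let $W$ be any test surface. Apply Lemma \ref{lem-globalise} to $s$, obtaining $v$ and $c$. Evaluating at $0$ shows that $v-c(n+1)\nu$ lies in $\FF$ along $W$. Lemma \ref{lem-bott}, applied with $\Lambda=X$, gives $c=0$. Thus
\begin{equation}\label{eq-svg}
s=v^\flat+H_g\qquad\text{on }Q|_W,
\end{equation}
for a unique $g\in\fm$, which depends smoothly and $K$-equivariantly on the point of $Q|_W$. By the last assertion of Lemma \ref{lem-globalise}, two test surfaces with a common point give the same $v$.

\textbf{Step 3. The field $v$ vanishes on $Z$.}
Consider the form $\gamma=\Theta(g)(0)$ on $Q|_W$. Its value on $\tau$ is the value of the covector $dg(0)$ on the image of $\tau$ in the tangent space of $Z$. So $\gamma$ descends to a smooth form of type $(1,0)$ on $W$. By \eqref{eq-ham} and \eqref{eq-svg},
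$$\gamma=\sigma(\Theta,v^\flat)-\sigma(\Theta,s).$$
By Lemma \ref{lem-residue}, $\gamma$ is exact on $W$. A primitive of a $(1,0)$-form is holomorphic, hence constant. So $\gamma=0$.

Now fix a point of $Q|_W$ lying over $x\in Z^\circ$. By Remark \ref{rem-surfaces}, there are test surfaces through its image in $Z^\sharp$ in every tangent direction. They all give the same $v$, and hence the same $g$ at this point. Therefore $dg(0)$ vanishes on $T_xZ$. Since $\FF_x\subset T_xZ$, we have $H_g(0)=0$. Then $v(x)=0$ by \eqref{eq-svg}.

From now on, $v$ and $g$ denote the field and the function attached to the identity frame at $p$. We have shown that $v$ vanishes on every test surface through the base point of $Z^\sharp$. The images of these surfaces cover $Z^\circ$, by Remark \ref{rem-surfaces}. So $v$ vanishes on $Z$.

We have also proved (2). The equation $v=s-H_g$ shows that $v$ is tangent to $\Lambda$, and it gives (3).

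\textbf{Step 4. The field $v$ lies in $\Lie C$.}
Let $u\in\Lie A$. By \eqref{eq-central} and \eqref{eq-svg}, the bracket $[u,v]$ is formally Hamiltonian at $p$. It is therefore zero, by Lemma \ref{lem-globalise}. So $v$ is central in $\Lie A$.

Write $v(F_j)=\kappa_jF_j$, so that $\sum m_j\kappa_j=0$. As $v$ vanishes on the irreducible variety $Z$, it acts on the cone over $Z$ by a scalar $t$. Hence $\lambda_j(v)=\kappa_j-d_jt$.

The field $H_{\log f_j}$ is tangent to $Z$, so (2) gives $\lambda_j(H_g)=0$. Thus $\lambda_j(v)=\chi_j(s)=d_j$, that is, $\kappa_j=d_j(t+1)$. Summing with weights $m_j$ gives $(n+1)(t+1)=0$. So $t=-1$ and every $\kappa_j$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain-symmetry}]
Take $\Lambda=X$. By Lemma \ref{lem-bott}, the vector $\nu(p)$ is not in the span of $\FF_p$ and the $v_j(p)$. So there is a function $z$ as in Theorem \ref{thm-symmetry}.
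\end{proof}

\subsection{Dimension of the degeneracy loci}\label{subsec-bondal}

\begin{thm}\label{thm-bondal}
If $0\le 2k<n$ and $\dim D_{2k}\le2k$, then there is a resonant weight space of dimension at least $2k+4$.
\end{thm}
\begin{proof}
Suppose there is none.

\textbf{Step 1. Choice of a weight space.}
For a minimal stratum $Z$, let $T_Z$ be the identity component of the subgroup of $T_\pi$ which fixes $Z$ pointwise. Choose $Z$ with $\dim T_Z$ maximal, and put $T=T_Z$. The cone over $Z$ lies in a weight space $V_w$ of $T$.

Suppose $v\in\Lie C$ acts on this cone by $-1$. Its semisimple part lies in $\Lie T_\pi$ and also acts on the cone by $-1$. So that semisimple part lies in $\Lie T$. By Theorem \ref{thm-symmetry} such a $v$ exists, hence $w\neq0$.

By Lemma \ref{lem-bott}, $\dim V_w\ge d+1\ge2k+4$. By assumption, $V_w$ is therefore a Poisson subspace. The $v_j$ commute with $T$, so $\Lambda=\PP(V_w)$ is invariant. Put $m=\dim\Lambda$, and let $\mu$ be the modular field of $V_w$.

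\textbf{Step 2. We may assume $\mu$ is tangent to $Z$.}
Let $B\subset\GL(V_w)$ be the Zariski closure of $\exp(\C\mu)$. It is connected and commutative. It preserves the bracket on $V_w$ and commutes with the $v_j$. So it permutes the invariant subvarieties of $\Lambda$.

By Borel's fixed point theorem, the closure of the orbit of $[Z]$ in the Hilbert scheme of $\Lambda$ contains a $B$-fixed point. The homogeneous ideal of this subscheme is stable, in large degrees, under the $v_j$ and under brackets with linear forms, since these are closed conditions. Its minimal primes are then stable as well \cite{seidenberg}.

Let $Z'$ be a component of dimension $d$ of this subscheme. It is a minimal stratum, and it is preserved by $B$. It lies in $\Lambda$, so $T_{Z'}=T$ by maximality. We replace $Z$ by $Z'$.

\textbf{Step 3. Comparison of traces.}
Fix $p\in Z^\circ$. Every linear combination of $\mu$ and the $v_j$ satisfies the hypothesis of Lemma \ref{lem-bott}. So there is $z\in\fm$ whose differential annihilates $\FF_p$, $\mu(p)$ and all $v_j(p)$, with $\nu(z)(p)=1$. Let $v$ and $g$ be given by Theorem \ref{thm-symmetry}.

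Both $\mu$ and $\nu$ are tangent to $Z$, and $dg$ vanishes on $T_pZ$. So \eqref{eq-trace} gives
$$\tr_\Lambda H_z=m+1,\qquad\tr_\Lambda H_g=0.$$
Hence $\tr_\Lambda v=m+1$.

As in Step 1, the semisimple part of $v$ lies in $\Lie T$, so it is a scalar on $V_w$. Thus $v$ acts nilpotently on $T_p\Lambda$, and $\tr_\Lambda v=0$. This is a contradiction.
\end{proof}

Theorem \ref{thmmain-bondal} is the contrapositive of Theorem \ref{thm-bondal}. Corollary \ref{cormain} follows from it and Lemma \ref{lem-progression}.

\begin{rem}\label{rem-resonant}
Theorem \ref{thm-symmetry} makes no assumption about resonance. The assumption enters only to make $\PP(V_w)$ a Poisson subvariety. Without it, $V_w$ still carries an induced Poisson structure, but its modular flow need not preserve the Poisson subvarieties of $X$. Step 2 then breaks down, and we have not found a substitute.
\end{rem}

\appendix

\section{A Lefschetz property along a graph}\label{app-lef}
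The result of this section is a form of Grothendieck's Lefschetz condition \cite{sga2}. Related algebraisation theorems are due to Faltings \cite{faltings}. We give a direct proof which allows a non-reduced hypersurface.

Let $W$ be a smooth connected projective variety of dimension at least two, with a finite morphism to $X=\PP(V)$. Let $I$ be the ideal of its graph in $W\times X$. For a coherent sheaf $\EE$ on $X$ put
$$\JJ_N\EE=\mathrm{pr}_{1*}\bigl(\mathrm{pr}_2^*\EE\otimes\OO/I^N\bigr).$$
A \emph{formal section along the graph} is an element of $\varprojlim H^0(W,\JJ_N\EE)$. By GAGA, it does not matter whether we use algebraic or holomorphic sections.

\begin{lem}\label{lem-lef}
Let $D\subset X$ be a hypersurface, not necessarily reduced, and let $\EE=\Omega_X^1(D)|_D$. Then every formal section of $\EE$ along the graph comes from $H^0(X,\EE)$.
\end{lem}
\begin{proof}
Let $S=\mathrm{Sym}\,V^*$, and let $\Phi\in S_e$ be the equation of $D$. The Euler sequence gives an exact sequence
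$$0\to\EE\to\OO_D(e-1)^{\oplus(n+1)}\to\OO_D(e).$$
Completion is exact. So it suffices to show that, for $a\geq 0$, the formal sections of $\OO_D(a)$ are exactly $(S/\Phi)_a$.

Put $\mathcal A=\bigoplus_{i\in\mathbb Z}\OO_W(i)$. Let $J\subset\mathcal A\otimes S$ be the ideal generated by the elements $\ell\otimes1-1\otimes\ell$ for $\ell\in V^*$. For a graded $S$-module $M$, let $M^{[N]}$ be the part of total degree zero of $(\mathcal A\otimes M)/J^N$.

Pulling back from $X$ to $V\setminus0$ gives a map $\JJ_N\widetilde M\to M^{[N]}$. On the chart $\ell\neq0$ it has a retraction, obtained by setting $\ell\otimes1=1\otimes\ell$. So it is injective. Its image is annihilated by the $\OO_W$-linear Euler operator $M^{[N]}\to M^{[N-1]}$, which multiplies $M_i$ by $i$.

Polynomials of degree less than $N$ form an $\mathcal A$-basis of $(\mathcal A\otimes S)/J^N$. Hence
$$S(a)^{[N]}=\bigoplus_{i<N}S_i\otimes\OO_W(a-i).$$
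By Kodaira vanishing, for $N>a$ and $b=0,1$ we get
$$H^b\bigl(W,S(a)^{[N]}\bigr)=\bigoplus_{i\le a}S_i\otimes H^b(W,\OO_W(a-i)).$$
These identifications are compatible with the transition maps.

Let $o$ be the $J$-adic order of $1\otimes\Phi$. The associated graded ring of $J$ is locally a domain, so the sequence
$$0\to S(a-e)^{[N-o]}\xrightarrow{\ \Phi\ }S(a)^{[N]}\to(S/\Phi)(a)^{[N]}\to0$$
is exact. For large $N$, the induced map on $H^1$ is multiplication by $\Phi$ on the factors $S_i$, which is injective. Therefore
$$H^0\bigl(W,(S/\Phi)(a)^{[N]}\bigr)=\bigoplus_{i\le a}(S/\Phi)_i\otimes H^0(W,\OO_W(a-i)).$$
The Euler operator acts on the $i$-th summand by $i-a$. Its kernel is $(S/\Phi)_a$, as required.
\end{proof}

\section{Closed formal meromorphic forms}\label{app-closed}
For convergent series the following lemma is due to Cerveau and Mattei \cite{cm}. We include a proof of the formal version.

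\begin{lem}\label{lem-closed}
Let $R=\C[[y_1,\dots,y_n]]$, and let $\beta$ be a closed $1$-form with coefficients in $\Frac R$. Then
$$\beta=\sum a_i\,d\log g_i+d\varphi,$$
where $a_i\in\C$, the $g_i$ are pairwise non-associate primes of $R$, and $\varphi\in\Frac R$. The coefficient of each prime is determined by $\beta$. If $f\beta$ is regular for some non-zero $f\in R$, then $f\varphi\in R$, and $a_i=0$ unless $g_i$ divides $f$.
\end{lem}
\begin{proof}
If $\varphi$ has a pole of order $e\geq1$ along a prime, then $d\varphi$ has a pole of order $e+1$ there. Logarithmic terms have simple poles. This gives the uniqueness and the last assertion.

We prove existence by induction on $n$, the case $n=0$ being trivial. Put $t=y_n$ and $L=\Frac\C[[y_1,\dots,y_{n-1}]]$. After a linear change of coordinates, the coefficients of $\beta$ have a common denominator $g$ which is a Weierstrass polynomial in $t$. By Weierstrass division, each coefficient is uniquely the sum of an element of $R$ and a proper fraction in $t$ with denominator a power of $g$. This decomposition commutes with partial derivatives.

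Let $c\in\overline L$ be the residue of the coefficient of $dt$ at a root of $g$. Since $\beta$ is closed, $\partial c/\partial y_i$ is the residue of a $t$-derivative for each $i<n$, so it vanishes. Thus $c\in\C$. In particular, conjugate roots have the same residue.

Subtracting constant multiples of the logarithmic differentials of the prime factors of $g$, we may assume that all these residues vanish. Then the coefficient of $dt$ is $\partial\varphi/\partial t$ for some $\varphi\in R+L(t)$. The closed form $\beta-d\varphi$ has no term in $dt$, so its coefficients lie in $L$. The induction hypothesis applies to it.
\end{proof}

\end{document}
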